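\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ppn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\rms}{rms}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Degree corrected ERGMs with unknown parameters]{Detection and Estimation in Degree Corrected ERGMs with Unknown Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A degree corrected exponential random graph model has a dependence parameter $\theta$, attached to the count of a graph $H$, and a popularity parameter for each of its $n$ vertices. Xu and Mukherjee studied the detection of $s$ vertices whose popularity exceeds a baseline $\beta_0$ by $A$, with $\theta$ and $\beta_0$ known, and asked what is possible with less knowledge. We find the minimax detection boundary for every connected $H$ with at least two edges, when one or both parameters are unknown. For $s=n^b$ with $1/2\le b<1$, it is $A\asymp(ns)^{-1/3}$ if both are unknown and $H$ is triangle free, and $A\asymp n^{-1/4}s^{-1/2}$ otherwise. For $b<1/2$ it is $A\asymp\sqrt{\log n/n}$. We also find the minimax rate for estimating $\theta$ when all $n$ vertex parameters are unknown. The tests and the estimator run in polynomial time and need no high temperature assumption.
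\end{abstract}

\maketitle

\section{Introduction}

A vertex of a network may have many neighbors because it is popular, or because edges reinforce one another. The $\beta$-model describes the first mechanism. Its edges are independent, and both estimation \cite{CDS} and signal detection \cite{MMS} are well understood for it. Exponential random graph models (ERGMs) describe the second mechanism. They treat all vertices alike, and they have phase transitions \cite{CD}.

Xu and Mukherjee \cite{XM} combined the two models and asked when a small set of popular vertices can be detected. Their tests take the strength of dependence and the baseline popularity as inputs, and their lower bounds concern the two star model. They left open how much can be done with only partial knowledge of these inputs \cite[Section 1.4]{XM}. In applications the inputs have to be learned from the same graph, so the question is whether one network can distinguish popularity from dependence. We answer this question for both testing and estimation.

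\subsection{The model}

Let $\mathcal E$ be the set of pairs in $[n]$. We identify a graph $G$ on $[n]$ with its adjacency matrix, and write $d_1,\dots,d_n$ for its degrees. Fix a connected graph $H$ with $\zeta$ vertices and $h\ge2$ edges. Let $N(H,G)$ count the injective homomorphisms from $H$ to $G$, and put $T(G):=n^{2-\zeta}N(H,G)$. The degree corrected ERGM is
\begin{equation}\label{model}
\P_{\theta,\beta}(G)\propto\exp\Big\{\theta T(G)+\sum_{i=1}^n\beta_id_i\Big\}.
\end{equation}
For a function $F$ of $G$, let $\pa_eF$ be its value with $e$ present minus its value with $e$ absent. Put $t_e:=\pa_eT$ and $\psi(x):=e^x/(1+e^x)$. Given all other edges, $e=ij$ is present with probability
\[
p_e:=\psi(\theta t_e+\beta_i+\beta_j).
\]

We fix an arbitrary $M\ge M_0$, where $M_0\ge1$ depends only on $H$, and work in
\[
\Theta:=\{(\theta,\beta):|\theta|\le M,\ \|\beta\|_\infty\le2M\}.
\]
The constants $c,C$, and those implied by $\lesssim$, depend only on $H$, $M$ and the exponent $b$ below. Asymptotic statements hold along every sequence of admissible parameters, and hence uniformly. We write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|$, $\|\cdot\|_F$ for the operator and Frobenius norms. A bar denotes the mean of a vector.

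\subsection{Hypothesis testing with unknown parameters}

Let $s=\lceil n^b\rceil$ with $b\in(0,1)$, and let $0<A\le M$. Suppose that $0\le\theta\le M$, $|\beta_0|\le M$ and $\beta=\beta_0\one+\mu$ with $\mu\in[0,M]^n$. We test
\begin{equation}\label{test}
\mathcal H_0:\mu=0\qquad\text{against}\qquad
\mathcal H_1:\ s\le|\supp\mu|\le\frac n{\log n},\quad\min_{i\in\supp\mu}\mu_i\ge A.
\end{equation}
Some upper bound on the support is necessary, since a signal on every vertex can be a change of $\beta_0$. Each of $\theta,\beta_0$ is either known or unknown. The risk of a test is its largest type I error plus its largest type II error, with the suprema taken over $\mu$ and the unknown parameters. As in \cite{XM}, tests are \emph{asymptotically powerful} if the risk tends to $0$, and \emph{asymptotically powerless} if its lower limit is at least $1$.

\subsection{Main Results}

\subsubsection{The detection boundary}
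Define
\[
A_m:=n^{-1/2}\big(\sqrt n/s\big)^{1/m},\qquad\text{so that}\quad A_1=s^{-1},\quad A_2=n^{-1/4}s^{-1/2},\quad A_3=(ns)^{-1/3}.
\]

\begin{thm}\label{main}
Consider \eqref{test} with at least one of $\theta,\beta_0$ unknown. Let $m=3$ if both are unknown and $H$ is triangle free, and let $m=2$ otherwise.
\begin{enumerate}
\item[(a)] If $b\ge1/2$ and $A\ll A_m$, every sequence of tests is asymptotically powerless.
\item[(b)] If $b\ge1/2$ and $A\gg A_m$, there are asymptotically powerful tests.
\item[(c)] If $b<1/2$ and $A\le c\sqrt{\log n/n}$, every sequence of tests is asymptotically powerless.
\item[(d)] If $b<1/2$ and $A\ge C\sqrt{\log n/n}$, there are asymptotically powerful tests.
\end{enumerate}
\end{thm}

For $A=n^t$ and $b\ge1/2$ the boundaries are as follows.
\begin{center}
\begin{tabular}{l|c|c}
Unknown parameters & $H$ contains a triangle & $H$ is triangle free\\\hline
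exactly one of $\theta,\beta_0$ & $b+2t+\frac12=0$ & $b+2t+\frac12=0$\\
both & $b+2t+\frac12=0$ & $b+3t+1=0$
\end{tabular}
\end{center}
When both are known, $A\gg A_1$ suffices for detection \cite{XM}. So for $b>1/2$, ignorance of either parameter has a polynomial cost. Knowing just one of them improves the rate if and only if $H$ is triangle free.

\subsubsection{Estimation}
A \emph{tetrad} $Q=(i,j,k,l)$ is an ordered tuple of four distinct vertices. We also use $Q$ for its edge set $\{ij,jk,kl,li\}$. Let $G^{Q+}$ be $G$ with $ij,kl$ made present and $jk,li$ made absent, and let $G^{Q-}$ be the reverse. These graphs have the same degrees, so their probabilities have ratio $e^{\theta\Delta_Q}$, where $\Delta_Q:=T(G^{Q+})-T(G^{Q-})$. Let $\hat\theta$ maximize the concave function
\[
\mathcal L(\vartheta):=\frac1{n^2}\sum_Q\Big[1\{G=G^{Q+}\}\log\psi(\vartheta\Delta_Q)+1\{G=G^{Q-}\}\log\psi(-\vartheta\Delta_Q)\Big]
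\]
over $[-M,M]$. Let $\hat\beta$ maximize the pseudo-likelihood
\[
\sum_{i<j}\Big[G_{ij}(x_i+x_j)-\log\big(1+e^{\hat\theta t_{ij}+x_i+x_j}\big)\Big]
\]
over $x\in[-2M,2M]^n$. Put $\sigma(\beta)^2:=n^{-1}\sum_i(\beta_i-\bar\beta)^2$ and
\[
r_n(\sigma):=\begin{cases}
(\sqrt n+n\sigma^2)^{-1}&\text{if $H$ contains a triangle},\\
(1+n\sigma^2)^{-1}&\text{if $H$ is triangle free and is not a star},\\
1&\text{if $H$ is a star}.
\end{cases}
\]

\begin{thm}\label{est}
\begin{enumerate}
\item[(a)] On $\Theta$ we have $\hat\theta-\theta=O_P\big(r_n(\sigma(\beta))\big)$. With probability tending to one,
\[
\|\hat\beta-\beta\|_\infty\lesssim\sqrt{\log n/n}+|\hat\theta-\theta|.
\]
\item[(b)] For all large $n$, all $0\le\sigma\le M/3$ and every estimator $\tilde\theta$,
\[
\sup_{(\theta,\beta)\in\Theta:\ \sigma(\beta)\ge\sigma}\P_{\theta,\beta}\big(|\tilde\theta-\theta|\ge c\,r_n(\sigma)\big)\ge\frac14.
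\]
\end{enumerate}
\end{thm}

Here $\theta$ may have either sign. If $H$ contains a triangle, all $n+1$ parameters can be estimated, and $\hat\beta$ has the rate obtained in \cite{CDS} for independent edges. For every $H$ other than a star, heterogeneity helps, and $\theta$ is estimated at rate $1/n$ when $\sigma(\beta)\asymp1$.

\subsubsection{The tests}
Let $\xi_e:=G_e-p_e$ and $w_e:=p_e(1-p_e)$, and set
\[
X_i:=\frac1{\sqrt n}\sum_{j\ne i}\xi_{ij},\qquad
V_i:=\frac1n\sum_{j\ne i}w_{ij}-\frac\theta n\sum_{j,k\ne i}w_{ij}w_{ik}\,\pa_{ij}\pa_{ik}T .
\]
Note that $\pa_e\pa_e=0$. Write $X_i(\vartheta,x)$ and $V_i(\vartheta,x)$ for these expressions computed with the parameters $(\vartheta,x\one)$. Our statistics are
\[
W_2:=\min_{|x|\le2M}\frac1{\sqrt n}\sum_i\big[X_i(\hat\theta,x)^2-V_i(\hat\theta,x)\big],
\]
\[
W_3:=\frac1{n^2}\sum_i(d_i-\bar d)^3,\qquad W_\infty:=\max_i\frac{d_i-\bar d}{\sqrt{n\log n}}.
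\]

\begin{thm}\label{chi}
Suppose that $H$ contains a triangle, or that $\theta$ is known and is used in place of $\hat\theta$. Then on $\Theta$,
\[
W_2\ge c\sqrt n\sum_i(\beta_i-\bar\beta)^2-O_P(1).
\]
If $\beta=\beta_0\one$ with $|\beta_0|\le M$, then $W_2=O_P(1)$.
\end{thm}

In the triangle free case an optimal test needs only the degree sequence.

\begin{thm}\label{skew}
Let $H$ be triangle free, $0\le\theta\le M$, $|\beta_0|\le M$, $\mu\in[0,M]^n$ and $|\supp\mu|\le n/\log n$. There are constants $C_1,C_2$ with the following property. For any $L_n\to\infty$, the probability of the event $\{W_\infty>C_1\text{ or }W_3>L_n\}$ tends to $0$ if $\mu=0$. It tends to $1$ if $\|\mu\|_\infty\ge C_2\sqrt{\log n/n}$ or $n\sum_i\mu_i^3\gg L_n$.
\end{thm}

\subsection{Main Contributions and Future Scope}

The upper bounds above hold uniformly through critical points and phase coexistence. Recent work describes the fluctuations of homogeneous ERGMs at low temperature \cite{BNN,Win} and at criticality \cite{LSSX,MZ}. On the statistical side, Mukherjee and Xu \cite{MX} treat the homogeneous two star model. Deb \cite{Deb} obtains inference for the edge parameter of an ERGM beyond the subcritical regime, with the other parameters known. Stewart and Schweinberger \cite{SS} estimate $n+1$ parameters in $\beta$-models whose dependence is confined by known subpopulations. In \eqref{model} there is no such confinement.

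Separating dependence from degree heterogeneity is also a standing problem in econometrics, where it is posed for equilibrium models of link formation. Pelican and Graham \cite{PG} test for the absence of interaction, and Gao, Li and Xu \cite{GLX} give identification results. The estimator $\hat\theta$ is a pseudo-likelihood form of Graham's tetrad logit \cite{Gr}, which was designed for independent edges. A version with endogenous covariates appears in \cite{GLX}. What is new here is its analysis under strong dependence, and the matching lower bound.

Several other ideas are borrowed. Conditional centering at arbitrary temperature follows Chatterjee \cite{Ch}. Conditioning on all but one vertex, as in Lemma \ref{macro}, follows \cite{BNN}. Gaussian auxiliary variables for the degrees come from \cite{PN,MX,XM}. In Gaussian sequence models it is known that an unknown variance forces the use of higher moments \cite{CV}. Our main additional tools are the weighted inequalities of Lemma \ref{var} and the information bound of Proposition \ref{info}. Neither requires a solution of the variational problem for \eqref{model}.

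Our lower bounds are minimax over the unknown parameters, and are proved at weakly dependent points of the parameter space. We do not prove local lower bounds at each low temperature point. It also remains to find the sharp constant for $b<1/2$, and to treat detection for triangle free $H$ with unknown negative $\theta$.

\subsection{Outline}
Section 2 proves the upper bound for estimation, Section 3 analyzes the tests, and Section 4 proves the lower bounds. Section 5 contains the proofs of the supporting lemmas.

\section{Proof of part (a) of Theorem \ref{est}}

For $\emptyset\ne B\subset\mathcal E$, let $\pa_B:=\prod_{e\in B}\pa_e$, and let $V(B)$ be the set of vertices covered by $B$. Counting embeddings gives
\begin{equation}\label{deriv}
|\pa_BT|\lesssim n^{2-|V(B)|}.
\end{equation}
Put $K(e,f):=n^{2-|V(\{e,f\})|}$, and extend $K$ additively to sets of edges. The matrix $K$ is symmetric with row sums at most $4$, and $|\pa_f\xi_e|\lesssim K(e,f)$. Write $|\nabla F|^2:=\sum_e(\pa_eF)^2$. Let $\E_B$ denote expectation given the edges outside $B$. Then
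\begin{equation}\label{ibp}
\E_e[\xi_eF]=w_e\,\pa_eF.
\end{equation}
We have $c\le p_e\le1-c$, so changing boundedly many edges changes $\P(G)$ by a bounded factor. We call this \emph{finite energy}. We view $p$ and $\xi$ as symmetric matrices with zero diagonal.

The next three lemmas are proved in Section 5. The first is a version of \cite[Lemma 2.1]{XM}.

\begin{lem}\label{conc}
For deterministic $u\in\mathbb R^{\mathcal E}$ we have $\E\exp(\sum_eu_e\xi_e)\le e^{C|u|^2}$. Hence the $X_i$ have bounded moments of each order, and for a suitable $C$ the event
\[
\mathcal A:=\big\{\|\xi\|\le C\sqrt n,\ \|X\|_\infty\le C\sqrt{\log n}\big\}
\]
has probability tending to one.
\end{lem}

\begin{defn}
A positive function $\omega(G)$ is a \emph{weight} if there are numbers $\varrho_f(G)\ge0$, with $\sum_f\varrho_f(G)^2\le C$, such that
\[
|\log\omega(G')-\log\omega(G)|\le\sum_{f\in B}\varrho_f(G)
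\]
whenever the set $B$ of edges where $G'$ and $G$ differ has at most four elements.
\end{defn}

\begin{lem}\label{var}
Let $\omega$ be a weight.
\begin{enumerate}
\item[(a)] Let $B$ range over an indexed family of sets of at most four edges, with each edge in at most $k$ members. For any functions $Y_B$,
\[
\E\,\omega^2\Big(\sum_B(Y_B-\E_BY_B)\Big)^2\lesssim k\sum_B\E\,\omega^2\big(Y_B^2+|\nabla Y_B|^2\big).
\]
\item[(b)] If $F$ is a polynomial of degree at most $h$ in the edge variables, then $\E\,\omega^2|\nabla F|^2\lesssim\E\,\omega^2F^2$.
\end{enumerate}
\end{lem}

\begin{lem}\label{count}
Attach an $n\times n$ matrix $U_g$ to each edge $g$ of a fixed simple graph, and consider $\prod_gU_g(\phi(g))$ for maps $\phi$ from its vertices to $[n]$.
\begin{enumerate}
\item[(a)] Suppose that all matrices other than $U_{g_0}$ have entries in $[-1,1]$. The average of the product over the images of the two ends of $g_0$ is at most $\|U_{g_0}\|/n$ in absolute value.
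\item[(b)] If one further matrix $U_{g_1}$ is unrestricted, the average over all $\phi$ is at most $\|U_{g_0}\|\|U_{g_1}\|_F/n^2$ in absolute value.
\end{enumerate}
\end{lem}

We record two consequences. First, replace $G$ by $p$ one edge at a time and use (a). This shows that on $\mathcal A$, for large $n$, every subgraph of $H$ has homomorphism density at least $c$ in $G$.

Second, define for all $i,j\in[n]$
\begin{equation}\label{tt}
\tilde t_{ij}:=\sum_{(a,a')}\ \avg_{\phi:\,\phi(a)=i,\,\phi(a')=j}\prod_{g\in E(H)\setminus\{aa'\}}G_{\phi(g)},
\end{equation}
where $(a,a')$ runs over the ordered adjacent pairs of $H$. Then $t_{ij}=\tilde t_{ij}+O(1/n)$ for $i\ne j$. Replace $G$ by $\rho\one\one^\top$ one edge at a time, and use (b) with a test matrix on $aa'$. For every $\rho\in[0,1]$ this gives
\begin{equation}\label{tflat}
\sum_e(t_e-\bar t)^2\le\sum_e(t_e-2h\rho^{h-1})^2\lesssim1+\|G-\rho\one\one^\top\|^2 .
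\end{equation}

\subsection{A self-normalized bound for $\hat\theta$}
Define $\Gamma\ge1$ by
\[
\Gamma^2:=1+n^{-2}\sum_Q\Delta_Q^2 .
\]

\begin{ppn}\label{self}
On $\Theta$ we have $\Gamma\,|\hat\theta-\theta|=O_P(1)$.
\end{ppn}

\begin{proof}
The polynomial $\Delta_Q$ is bounded and does not depend on the edges of $Q$. By \eqref{deriv}, $|\pa_f\Delta_Q|\lesssim\min\{K(Q,f),1/n\}$. So changing a set $B$ of at most four edges changes $\Gamma^2$ by at most $C\sum_{f\in B}\varrho'_f$, where
\[
\varrho'_f:=n^{-2}\sum_QK(Q,f)\big(|\Delta_Q|+1/n\big).
\]
We have $\sum_QK(Q,f)\lesssim n^2$ and $\sum_fK(Q,f)\lesssim1$. Cauchy--Schwarz therefore gives $\sum_f(\varrho_f')^2\lesssim\Gamma^2$. It follows that $\omega:=(\Gamma^2+L)^{-1/2}$ is a weight, uniformly over $L\ge L_0$, for a large constant $L_0\ge2$.

Let $1_Q:=1\{G\in\{G^{Q+},G^{Q-}\}\}$, and put
\[
S:=\mathcal L'(\theta)=n^{-2}\sum_Q\Delta_Q\big[1\{G=G^{Q+}\}-1_Q\psi(\theta\Delta_Q)\big],\qquad J:=n^{-2}\sum_Q1_Q\Delta_Q^2 .
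\]
Each summand of $S$ has $\E_Q$-mean zero. By finite energy,
\[
J_0:=n^{-2}\sum_Q\E_Q[1_Q\Delta_Q^2]\ge c_0(\Gamma^2-1).
\]
Every summand of $S$ or $J$ is $\Delta_Q$ times a bounded function with bounded gradient. Each edge lies in $O(n^2)$ tetrads. The two parts of Lemma \ref{var} thus give
\[
\E\,\omega^2\big[S^2+(J-J_0)^2\big]\lesssim n^{-2}\sum_Q\E\,\omega^2\big(\Delta_Q^2+|\nabla\Delta_Q|^2\big)\lesssim\E\,\omega^2\Gamma^2\le1 .
\]
So $|S|+|J-J_0|\le\frac{c_0}8\sqrt{L(\Gamma^2+L)}$ with probability at least $1-C/L$.

Suppose this holds and $\Gamma^2\ge L$. Then $J\ge c_0\Gamma^2/4$ and $|S|\lesssim\sqrt L\,\Gamma$. Since $-\mathcal L''\ge cJ$ on $[-M,M]$ and $\mathcal L(\hat\theta)\ge\mathcal L(\theta)$, we get $|\hat\theta-\theta|\lesssim|S|/J\lesssim\sqrt L/\Gamma$. If $\Gamma^2<L$, the last bound is trivial.
\end{proof}

\subsection{A lower bound for $\Gamma$}

\begin{ppn}\label{info}
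Let $(\theta,\beta)\in\Theta$.
\begin{enumerate}
\item[(a)] If $H$ contains a triangle, then $\sqrt n/\Gamma=O_P(1)$.
\item[(b)] If $H$ is not a star, then on $\mathcal A$, for large $n$, we have $n\sigma(\beta)^2\lesssim\Gamma$ and $\sum_e(t_e-\bar t)^2\lesssim n\Gamma$.
\end{enumerate}
\end{ppn}

\begin{proof}
(a) Take $\omega=(\Gamma^2+L_0)^{-1/2}$. Two applications of Lemma \ref{var}(b) give
\begin{equation}\label{second}
\E\Big[\omega^2n^{-2}\sum_Q\sum_{e,f}(\pa_e\pa_f\Delta_Q)^2\Big]\lesssim1 .
\end{equation}
For $Q=(i,j,k,l)$ and a fifth vertex $x$, \eqref{deriv} gives
\[
\pa_{ix}\pa_{jx}\Delta_Q=\pa_{ij}\pa_{ix}\pa_{jx}T+O(n^{-2}).
\]
Let $H'$ be $H$ with the edges of one triangle deleted. On $\mathcal A$,
\[
\sum_{i,j,x}\pa_{ij}\pa_{ix}\pa_{jx}T\ge n^{2-\zeta}N(H',G)\ge cn^2 .
\]
By Cauchy--Schwarz, the sum of the squares of these derivatives is at least $cn$. So \eqref{second} yields $\E[n\omega^21_{\mathcal A}]\lesssim1$.

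(b) We show that small $\Gamma$ makes $G$ close to a $\beta$-model, and then that this $\beta$-model must be nearly homogeneous.

Project $(t_e)$ orthogonally onto the additive arrays, and write $t_{ij}=\tau_i+\tau_j+R_{ij}$ for $i\ne j$. Here $R$ is symmetric, with zero diagonal and zero row sums. Summing over $j$, and then over $i$, shows that $\tau$ is bounded. We have
\[
\Delta_Q=R_{ij}+R_{kl}-R_{jk}-R_{li}+O(1/n).
\]
The sum of $(R_{ij}+R_{kl}-R_{jk}-R_{li})^2$ over $[n]^4$ equals $4n^2\|R\|_F^2$, and tuples with a repeated index contribute $O(n\|R\|_F^2)$. Hence $\|R\|_F\lesssim\Gamma$.

Put $\gamma:=\beta+\theta\tau$ and $q_{ij}:=\psi(\gamma_i+\gamma_j)$ for all $i,j$. Since $\Gamma\lesssim n$, on $\mathcal A$ we have
\begin{equation}\label{Gq}
\|G-q\|^2\lesssim\|\xi\|^2+\|R\|_F^2+1\lesssim n\Gamma .
\end{equation}
Let $y:=\gamma-\bar\gamma\one$ and $v:=|y|^2/n$. The matrix $\tilde t-\tau\one^\top-\one\tau^\top-R$ has bounded operator norm, and $y\perp\one$. Therefore
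\begin{equation}\label{upper}
n^{-2}y^\top\tilde t\,y\lesssim v\Gamma/n .
\end{equation}

We now bound the same quantity from below. By \eqref{tt},
\[
n^{-2}y^\top\tilde t\,y=\sum_{(a,a')}\avg_\phi\Big[m_a(G)\,m_{a'}(G)\prod_{g\cap\{a,a'\}=\emptyset}G_{\phi(g)}\Big].
\]
Here $\phi$ is defined on the vertices other than $a,a'$, and
\[
m_a(U):=\frac1n\sum_iy_i\prod_{x\sim a,\ x\ne a'}U_{i\phi(x)},
\]
with $m_{a'}$ defined symmetrically. A term vanishes if $a$ or $a'$ is a leaf. Since $H$ is connected and is not a star, there is a term in which neither is a leaf.

For any such term, $m_a(q)$ is the empirical covariance of $\gamma_i$ with a function of $\gamma_i$ whose derivative lies in $[c,C]$. Thus $cv\le m_a(q)\le Cv$. Let $\epsilon_a:=m_a(G)-m_a(q)$. Replace one factor at a time, and average over the corresponding $\phi(x)$. With \eqref{Gq} this gives
\[
\avg_\phi\epsilon_a^2\lesssim n^{-3}\|G-q\|^2|y|^2\lesssim v\Gamma/n.
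\]
Now $m_a(G)m_{a'}(G)\ge cv^2-C(\epsilon_a^2+\epsilon_{a'}^2)$. The remaining product lies in $[0,1]$ and has average at least $c$. Hence $n^{-2}y^\top\tilde t\,y\ge cv^2-Cv\Gamma/n$. Comparison with \eqref{upper} gives $nv\lesssim\Gamma$.

With $\rho:=\psi(2\bar\gamma)$ we now have $\|G-\rho\one\one^\top\|^2\lesssim n\Gamma+n^2v\lesssim n\Gamma$. So \eqref{tflat} gives $\sum_e(t_e-\bar t)^2\lesssim n\Gamma$. By orthogonality,
\[
\sum_e(t_e-\bar t)^2\ge\sum_{i<j}(\tau_i+\tau_j-\bar t)^2\ge(n-2)\sum_i(\tau_i-\bar\tau)^2 .
\]
Since $\beta=\gamma-\theta\tau$, we conclude that $n\sigma(\beta)^2\lesssim\Gamma$.
\end{proof}

Propositions \ref{self} and \ref{info} prove the claim about $\hat\theta$ in Theorem \ref{est}(a). For stars that claim is trivial.

\subsection{The bound for $\hat\beta$}
Let $\delta:=\hat\beta-\beta$ and $\epsilon:=\sqrt{\log n/n}+|\hat\theta-\theta|$. Optimality in the $i$th coordinate gives
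\[
\delta_i\Big[d_i-\sum_{j\ne i}\psi(\hat\theta t_{ij}+\hat\beta_i+\hat\beta_j)\Big]\ge0.
\]
By the mean value theorem there are symmetric numbers $m_{ij}\in[c,1/4]$ such that, on $\mathcal A$,
\begin{equation}\label{kkt}
\delta_i\sum_{j\ne i}m_{ij}(\delta_i+\delta_j)\le Cn\epsilon|\delta_i| .
\end{equation}
The left sides sum to $\sum_{i<j}m_{ij}(\delta_i+\delta_j)^2\ge c(n-2)|\delta|^2$. Hence $|\delta|\lesssim\sqrt n\epsilon$ and $\sum_j|\delta_j|\lesssim n\epsilon$. Substituting this into \eqref{kkt} gives $|\delta_i|\lesssim\epsilon$ for each $i$. The argument also applies with $\theta$ in place of $\hat\theta$. \qed

\section{Proof of Theorems \ref{chi} and \ref{skew}, and of parts (b) and (d) of Theorem \ref{main}}

The following estimates are proved in Section 5.

\begin{lem}\label{mom}
On $\Theta$, for deterministic $u\in\mathbb R^n$ and $\alpha\in\mathbb R^{\mathcal E}$, the following hold.
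\begin{enumerate}
\item[(a)] Each of $\sum_iu_iX_i$, $\sum_iu_i(X_i^2-V_i)$ and $\sum_iu_i(X_i^3-2V_iX_i)$ is $O_P(|u|)$.
\item[(b)] If $g_e=w_e$ or $g_e=w_et_e$, then $n^{-1/2}\sum_{i<j}\alpha_{ij}g_{ij}(X_i+X_j)=O_P(|\alpha|)$.
\end{enumerate}
\end{lem}

\subsection{Proof of Theorem \ref{chi}}
We prove the conclusion for any estimator $\hat\theta\in[-M,M]$ whose error $u:=\hat\theta-\theta$ satisfies
\begin{equation}\label{need}
u=O_P(n^{-1/2}),\qquad u^2\sum_e(t_e-\bar t)^2=O_P(\sqrt n).
\end{equation}
If $H$ contains a triangle, Propositions \ref{self} and \ref{info} give \eqref{need}, because $u^2n\Gamma=O_P(n/\Gamma)$.

All bounds below are uniform in $|x|\le2M$. Put $\delta_i:=\beta_i-x-u\bar t/2$. The true log odds of the edge $ij$ exceed the fitted log odds by
\[
\ell_{ij}:=\delta_i+\delta_j-u(t_{ij}-\bar t).
\]
Thus $X(\hat\theta,x)=X+Y$, where $Y_i=n^{-1/2}\sum_{j\ne i}m_{ij}\ell_{ij}$ for symmetric $m_{ij}\in[c,1/4]$. The linear map $\delta\mapsto(\sum_{j\ne i}m_{ij}(\delta_i+\delta_j))_i$ is symmetric, with eigenvalues in $[cn,Cn]$. By \eqref{need},
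\begin{equation}\label{Y}
cn|\delta|^2-O_P(\sqrt n)\le|Y|^2\lesssim\sum_e\ell_e^2\lesssim n|\delta|^2+O_P(\sqrt n).
\end{equation}

Taylor's formula gives
\[
X\cdot Y=n^{-1/2}\sum_{i<j}(X_i+X_j)\big(w_{ij}\ell_{ij}+O(\ell_{ij}^2)\big).
\]
On $\mathcal A$ the quadratic part is $o(\sum_e\ell_e^2)$. For the linear part, write
\[
\ell_{ij}=(\beta_i+\beta_j-2\bar\beta)+2(\bar\beta-x)-ut_{ij},
\]
and apply Lemma \ref{mom}(b) to each term, after taking out the scalars $\bar\beta-x$ and $u$. Since $|\beta-\bar\beta\one|\le|\delta|$ and $|\bar\beta-x|\le|\delta|/\sqrt n+C|u|$, the linear part is $O_P(\sqrt n)(1+|\delta|)$.

By \eqref{deriv},
\[
\sum_i|V_i(\hat\theta,x)-V_i|\lesssim n^{-1}\sum_e|\ell_e|+n|u|=O_P(\sqrt n)(1+|\delta|).
\]
Also $\sum_i(X_i^2-V_i)=O_P(\sqrt n)$, by Lemma \ref{mom}(a). Combining these estimates with \eqref{Y} gives
\[
cn|\delta|^2-O_P(\sqrt n)\le\sum_i\big[X_i(\hat\theta,x)^2-V_i(\hat\theta,x)\big]\le Cn|\delta|^2+O_P(\sqrt n).
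\]
The first claim follows because $|\delta|\ge|\beta-\bar\beta\one|$. For the second, take $x=\beta_0-u\bar t/2$. This makes $\delta=0$, and is admissible with probability tending to one. \qed

\subsection{Proof of Theorem \ref{skew}}
Let $k_a$ be the degree of the vertex $a$ in $H$, and let $\rms(x):=|x|/\sqrt n$. Put
\[
\rho:=\bar d/n,\qquad Z:=G-\rho\one\one^\top,\qquad z:=Z\one/n,\qquad\eta:=\|Z\|/n,
\]
\[
\alpha:=2h\theta\rho^{h-1}+2\beta_0,\qquad w:=\psi'(\alpha),\qquad\kappa:=\rho^{h-2}\sum_ak_a(k_a-1),\qquad\chi:=\theta\kappa w .
\]
Thus $z_i=(d_i-\bar d)/n$ and $\rms(z)\le\eta$. It suffices to argue along subsequences on which $\theta$, $\beta_0$ and $\|\mu\|_\infty$ converge. The next lemma is proved in Section 5.

\begin{lem}\label{macro}
Along such a subsequence, $\eta=o_P(1)$ and $0\le\chi\le\frac12+o_P(1)$. If $\|\mu\|_\infty\to0$, then $\|z\|_\infty=o_P(1)$. Otherwise there is $\epsilon>0$ with $\P(\max_iz_i>\epsilon)\to1$.
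\end{lem}

In the last case $W_\infty\to\infty$ in probability. So assume $\|\mu\|_\infty\to0$. We work on $\mathcal A$ and on the high probability events given by the lemma.

\subsubsection{Expansion of $t_{ij}$}
Define
\[
E_{ij}:=\eta^2+\frac{|(Zz)_i|+|(Zz)_j|}n+\frac{|(Z^3)_{ij}|}{n^2}.
\]
The entries of $Z$ lie in $[-1,1]$, so $E_{ij}\lesssim\eta$ and $\|E\|_F\lesssim n\eta^2$. We claim that
\begin{equation}\label{texp}
\tilde t_{ij}=2h\rho^{h-1}+\kappa(z_i+z_j)+O(E_{ij}+z_i^2+z_j^2).
\end{equation}
Substitute $G=\rho\one\one^\top+Z$ in \eqref{tt}, and let $F$ be the set of edges that carry a factor $Z$. Since the entries of $Z$ sum to zero, the terms with $|F|\le1$ give the main terms of \eqref{texp}.

Suppose $|F|\ge2$. Let $F'$ be the graph spanned by $F$, with the roots $a,a'$ deleted. If a vertex of $F'$ has two neighbors in $F'$, they are not adjacent, as $H$ is triangle free. The average over these three vertices then has the form $n^{-3}f_1^\top Z\,\mathrm{diag}(f_2)Zf_3$ with $\|f_l\|_\infty\le1$. It is at most $\eta^2$ in absolute value.

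Otherwise the components of $F'$ are vertices and edges, and the term factorizes over them. A vertex component gives $z_i$ or $z_j$, because $a$ and $a'$ have no common neighbor. An edge component gives a factor bounded by $\eta$, by Lemma \ref{count}(a). So with two or more components the term is $O(\eta^2+z_i^2+z_j^2)$. With one component, triangle freeness forces $F$ to be a path of length two starting at a root, or a path of length three joining the roots. These give $(Zz)_i/n$, $(Zz)_j/n$ and $(Z^3)_{ij}/n^2$. This proves \eqref{texp}.

\subsubsection{Linearization of the degrees}
Let $q_i:=z_i^2+\mu_i^2$. By \eqref{texp}, for $i\ne j$,
\begin{equation}\label{pexp}
p_{ij}=\psi(\alpha)+\chi(z_i+z_j)+w(\mu_i+\mu_j)+O(E_{ij}+q_i+q_j+1/n).
\end{equation}
Let $\Pi$ be the orthogonal projection onto $\one^\perp$. Averaging $G=p+\xi$ over rows and centering gives
\begin{equation}\label{lin}
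(1-\chi)z=\Pi\big(n^{-1/2}X+w\mu+\varepsilon\big),\qquad|\varepsilon_i|\lesssim\frac1n\sum_jE_{ij}+q_i+\bar q+\frac1n .
\end{equation}
We also have $Z=\Pi(p+\xi)\Pi+z\one^\top+\one z^\top$, and the main terms of \eqref{pexp} disappear in $\Pi p\Pi$. Together with \eqref{lin}, this gives
\[
\eta\lesssim n^{-1/2}+\rms(\mu)+\eta^2+\rms(q).
\]
Here $\eta=o(1)$ and $\rms(q)=o(\eta+\rms(\mu))$. Therefore
\begin{equation}\label{eta}
\eta\lesssim n^{-1/2}+\rms(\mu).
\end{equation}
Returning to \eqref{lin}, we get, uniformly in $i$,
\begin{equation}\label{point}
(1-\chi+o(1))z_i=n^{-1/2}X_i+(w+o(1))\mu_i+O\big(n^{-1/2}+\rms(\mu)\big).
\end{equation}

The bound on the support gives $\rms(\mu)\le\|\mu\|_\infty/\sqrt{\log n}$. So \eqref{point} provides $C_1$ such that $W_\infty\le C_1$ if $\mu=0$. It then provides $C_2$ such that $W_\infty>C_1$ if $\|\mu\|_\infty\ge C_2\sqrt{\log n/n}$.

\subsubsection{The third moment}
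It remains to study $W_3$ when $\|\mu\|_\infty\le C_2\sqrt{\log n/n}$. In this case \eqref{eta} gives
\begin{equation}\label{small}
\eta+\rms(\mu)\lesssim n^{-1/2}.
\end{equation}
Put $\nu:=\sqrt n\mu$, $\tilde\nu:=\Pi\nu$ and $D:=1+n^{-1}\sum_i\nu_i^4$. Then $|\nu|\lesssim\sqrt n$ and $D\lesssim\log n$. By \eqref{point}, $nq_i\lesssim1+X_i^2+\nu_i^2$. Moreover $\|E\|_F\lesssim1$, $\sum_iX_i^4=O_P(n)$ and $\bar X=O_P(n^{-1/2})$. Thus \eqref{lin} becomes
\begin{equation}\label{gauss}
\sqrt n(1-\chi)z=X+w\tilde\nu+\varepsilon',\qquad|\varepsilon'|^2=O_P(D).
\end{equation}

Next we show that the $V_i$ are nearly equal. The sum $n^{-1}\sum_{j,k}\pa_{ij}\pa_{ik}T$ is, up to $O(1/n)$, a sum of subgraph densities rooted at $i$. Expanding in $Z$ and using Lemma \ref{count}(a) shows that it equals $\kappa+O(\eta+|z_i|+1/n)$. With \eqref{pexp} and \eqref{small}, this gives
\[
|V_i-w(1-\chi)|\lesssim|z_i|+\mu_i+n^{-1/2},\qquad\text{so}\qquad|V-w(1-\chi)\one|\lesssim1.
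\]
Since $\tilde\nu\perp\one$, Lemma \ref{mom}(a) now yields
\[
\sum_iX_i^3=O_P(\sqrt n),\qquad\sum_i\tilde\nu_iX_i^2=O_P(\sqrt n),\qquad\sum_i\tilde\nu_i^2X_i=O_P(\sqrt{nD}).
\]

Sum the cubes of the coordinates in \eqref{gauss}. By Cauchy--Schwarz, $\varepsilon'$ contributes $O_P(\sqrt{nD}\sqrt D+D^{3/2})=O_P(\sqrt nD)$. Since $W_3=n\sum_iz_i^3$, we obtain
\[
(1-\chi)^3W_3=w^3n^{-1/2}\sum_i\tilde\nu_i^3+O_P(D).
\]
If $\mu=0$, this is $O_P(1)$. In general $\sum_i\nu_i\sum_i\nu_i^2\le|\supp\mu|\sum_i\nu_i^3$, so
\[
\sum_i\tilde\nu_i^3\ge\sum_i\nu_i^3-3\bar\nu\sum_i\nu_i^2\ge\Big(1-\frac3{\log n}\Big)\sum_i\nu_i^3 .
\]
Also $D\le1+\|\mu\|_\infty\,n\sum_i\mu_i^3$. Hence $W_3\ge(c-o_P(1))\,n\sum_i\mu_i^3-O_P(1)$, which completes the proof. \qed

\subsection{Proof of parts (b) and (d) of Theorem \ref{main}}
Under $\mathcal H_1$, for large $n$,
\[
\sqrt n\sum_i(\beta_i-\bar\beta)^2\ge\tfrac12(A/A_2)^2,\qquad n\sum_i\mu_i^3\ge(A/A_3)^3 .
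\]

Suppose first that $H$ contains a triangle or that $\theta$ is known. For (b), reject when $W_2>A/A_2$, and apply Theorem \ref{chi}. For (d), Section 2 gives $\|\hat\beta-\beta\|_\infty\le C_3\sqrt{\log n/n}$ with probability tending to one. Reject when $\max_i\hat\beta_i-\min_i\hat\beta_i>2C_3\sqrt{\log n/n}$.

Now let $H$ be triangle free and $\theta$ unknown. Theorem \ref{skew} gives (d). With $L_n=A/A_3$ it also gives (b) when $\beta_0$ is unknown.

It remains to prove (b) when $\beta_0$ is known. Compute $W_2$ with the estimator $\hat\theta\in[0,M]$ that minimizes
\[
\Big|\sum_e\big[G_e-\psi(\vartheta t_e+2\beta_0)\big]\Big|,
\]
and reject when $W_\infty>C_1$ or $W_2>A/A_2$. The statistic $W_\infty$ detects all alternatives with $\|\mu\|_\infty\ge C_2\sqrt{\log n/n}$. In the remaining cases, including the null, \eqref{small} holds. The displayed sum is then $O_P(n^{3/2})$ at $\vartheta=\theta$, and on $\mathcal A$ its derivative in $\vartheta$ is at most $-c\sum_et_e\le-cn^2$. So $\hat\theta-\theta=O_P(n^{-1/2})$. Also $\sum_e(t_e-\bar t)^2\lesssim n$, by \eqref{tflat} and \eqref{small}. Thus \eqref{need} holds, and the proof of Theorem \ref{chi} applies. \qed

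\section{Proof of parts (a) and (c) of Theorem \ref{main}, and of part (b) of Theorem \ref{est}}

Call a law on graphs \emph{weakly dependent} if changing an edge $f$ changes the conditional probability of any other edge $e$ by at most $K(e,f)/24$. Its Dobrushin matrix $\mathbf C$ then has row and column sums at most $1/6$.

We use two published facts about such laws. Wu's Poincar\'e inequality \cite[Theorem 2.1]{Wu} bounds the variance of any $F$ by the sum of its expected one-edge conditional variances, divided by one minus the spectral radius of $\mathbf C$. F\"ollmer's estimate \cite{Fo} bounds $|\Cov(G_e,G_f)|$ by $\sum_{l\ge0}(\mathbf C^l)_{ef}$. A direct count shows that $K^2\le12K$ entrywise. Therefore
\begin{equation}\label{dob}
\operatorname{Var}F\le\E|\nabla F|^2,\qquad|\Cov(G_e,G_f)|\lesssim K(e,f).
\end{equation}

Call $F$ \emph{small} if $|\pa_eF|\le1$ and $|\pa_e\pa_fF|\le K(e,f)/12$ for all $e,f$. Our base laws $P$ are chosen so that $P^F\propto e^FP$ is weakly dependent for every small $F$.
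\begin{itemize}
\item For testing with $\theta$ known, $P$ is the null law with $\beta_0=M-1$. This has the required property if $M_0$ is large, by \eqref{deriv} and the inequalities $\theta t_e\ge0$ and $\psi'(x)\le e^{-x}$.
\item For testing with $\theta$ unknown, $P$ is the null law with $\theta$ a small positive constant. We take the given $\beta_0$ if it is known, and $\beta_0=0$ otherwise.
\item For estimation, $P$ is a $\beta$-model.
\end{itemize}
In this section $\E$ refers to $P$, and $y_i:=d_i-\E d_i$.

\begin{lem}\label{tv}
\begin{enumerate}
\item[(a)] If $F$ is small, then $d_{\rm TV}(P,P^F)^2\lesssim\E|\nabla F|^2$.
\item[(b)] For bounded deterministic $\tau_i,\kappa_i$, let $\mathcal R:=T-\sum_i\tau_id_i-\frac1{2n}\sum_i\kappa_iy_i^2$. Then
\[
\E|\nabla\mathcal R|^2\lesssim1+n1\{K_3\subset H\}+\sum_{i<j}(\E t_{ij}-\tau_i-\tau_j)^2+\sum_{i,j,k\ \rm distinct}\Big(\E\pa_{ij}\pa_{ik}T-\frac{\kappa_i}n\Big)^2 .
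\]
\item[(c)] $\E\exp(c|y_i|/\sqrt n)\le C$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The function $\varphi:=(dP/dP^F)^{1/2}$ satisfies $|\pa_e\varphi|\lesssim|\pa_eF|\varphi$. Applying \eqref{dob} under $P^F$ gives
\[
d_{\rm TV}(P,P^F)^2\le1-(\E_{P^F}\varphi)^2=\operatorname{Var}_{P^F}\varphi\lesssim\E|\nabla F|^2.
\]

(b) Iterating \eqref{dob} gives $\E|\nabla\mathcal R|^2\lesssim\sum_{1\le|B|\le h}(\E\pa_B\mathcal R)^2$. By \eqref{deriv}, the sets with $|V(B)|\ge4$ contribute $O(1)$. Triangles contribute $O(n)$, and nothing if $H$ is triangle free. Pairs of adjacent edges give the last sum. Finally, $\E\pa_{ij}\mathcal R=\E t_{ij}-\tau_i-\tau_j+O(1/n)$.

(c) Let $g(x):=\E e^{xy_i/\sqrt n}$. For $|x|\le1$, \eqref{dob} gives $(1-Cx^2)g(x)\le g(x/2)^2$. Iterating this, and using $\E y_i=0$, bounds $g$ near $0$.
\end{proof}

We use the lemma through the following observation. Suppose that $P^F$ is the marginal law of $G$ under a prior on the parameters, and that $d_{\rm TV}(P,P^F)\le\delta$. Draw $G$ from $P$, and then draw a parameter from the posterior given $G$. If this parameter lies in a set $\Xi$ with probability at least $1-\delta$, then
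\begin{equation}\label{risk}
\text{every test of $P$ against $\Xi$ has risk at least }1-2\delta .
\end{equation}
Indeed, the two joint laws of graph and parameter are within $\delta$ in total variation. Apply this to the event that the test accepts and the parameter lies in $\Xi$.

\subsection{Proof of part (a) of Theorem \ref{main}}
Here $A\sqrt n\to0$. Put $\epsilon:=2s/n$ and
\[
\Lambda(y):=\log(1-\epsilon+\epsilon e^{Ay})-\epsilon Ay,\qquad\tau:=\tfrac12\E t_{12},\qquad\kappa:=n\,\E\pa_{12}\pa_{13}T .
\]
By finite energy, $\tau,\kappa\in[c,C]$. For a sequence $\lambda\to0$ to be chosen, let
\[
F:=\sum_i\Lambda(y_i)-\lambda\Big(T-\tau\sum_id_i\Big).
\]
This function is small for large $n$, because $|\Lambda'|\le A$ and $|\Lambda''|\le A^2$.

Expanding $\prod_i(1-\epsilon+\epsilon e^{Ay_i})$ shows that $P^F$ is a mixture, over $S\subset[n]$, of the models with dependence parameter $\theta-\lambda$, baseline $\beta_0-\epsilon A+\lambda\tau$ and signal $\mu=A\one_S$. Under the posterior the events $\{i\in S\}$ are independent, with probabilities
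\[
\pi_i=\frac{\epsilon e^{Ay_i}}{1-\epsilon+\epsilon e^{Ay_i}}.
\]
By Lemma \ref{tv}(c), $\E|\pi_i/\epsilon-1|\to0$. So $|S|=(2+o_P(1))s$ when $G\sim P$. By \eqref{risk} and Lemma \ref{tv}(a), it suffices to choose $\lambda$ so that any known parameter is unchanged and $\E|\nabla F|^2\to0$.

Let $\Lambda_3(y):=\Lambda(y)-\Lambda''(0)y^2/2$. We have $\Lambda'(0)=0$ and $|\Lambda^{(l)}(y)|\lesssim\epsilon A^le^{A|y|}$ for $l=2,3$. Lemma \ref{tv}(c) then gives
\begin{equation}\label{Lam}
\E\Big|\nabla\sum_i\Lambda(y_i)\Big|^2\lesssim n^3\epsilon^2A^4\asymp\Big(\frac A{A_2}\Big)^4,\qquad
\E\Big|\nabla\sum_i\Lambda_3(y_i)\Big|^2\lesssim n^4\epsilon^2A^6\asymp\Big(\frac A{A_3}\Big)^6 .
\end{equation}

If $m=2$ and $\beta_0$ is unknown, take $\lambda=0$. The first bound in \eqref{Lam} finishes the proof.

If $m=2$ and $\beta_0$ is known, take $\lambda=\epsilon A/\tau$, which leaves the baseline unchanged. Apply Lemma \ref{tv}(b) with $\tau_i=\tau$ and $\kappa_i=0$. The second term of $F$ contributes $O(\lambda^2n)=o(1)$ to $\E|\nabla F|^2$.

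If $m=3$, take $\lambda=n\Lambda''(0)/\kappa=o(1)$. Then $F=\sum_i\Lambda_3(y_i)-\lambda\mathcal R$, with $\tau_i=\tau$ and $\kappa_i=\kappa$. Since $P$ is exchangeable and $H$ is triangle free, Lemma \ref{tv}(b) gives $\E|\nabla\mathcal R|^2\lesssim1$. The second bound in \eqref{Lam} finishes the proof. \qed

\subsection{Proof of part (c) of Theorem \ref{main}}
We use the second moment argument of \cite[Lemma 3.1]{XM}. Take $\mu=A\one_S$, with $S$ uniform among the sets of size $s$. The second moment of the likelihood ratio with respect to $P$ is the average, over independent $S,S'$, of
\[
\exp\int_0^A\!\!\int_0^A\Cov_{\theta,\,\beta_0\one+x\one_S+x'\one_{S'}}\Big(\sum_{i\in S}d_i,\sum_{j\in S'}d_j\Big)\,dx\,dx'.
\]
By \eqref{dob}, $|\Cov(d_i,d_j)|\lesssim1+n1\{i=j\}$ under each of these laws. Also $|S\cap S'|$ is stochastically dominated by a binomial variable with parameters $s$ and $s/(n-s)$. So the second moment is at most
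\[
\exp\Big\{CA^2s^2+\frac{2s^2}ne^{CA^2n}\Big\}.
\]
This tends to $1$ if $A\le c\sqrt{\log n/n}$ and $Cc^2<1-2b$. \qed

\subsection{Proof of part (b) of Theorem \ref{est}}
We may assume $\sigma\ge n^{-1/2}$. Indeed, raising $\sigma$ to this value shrinks the parameter class and changes $r_n$ by a factor of at most $2$. Let $\beta_i:=3\sigma(-1)^i$, so that $\sigma(\beta)\ge2\sigma$, and take $P=\P_{0,\beta}$. The edges are independent, with probabilities
\[
q_{ij}=\tfrac12+\tfrac14(\beta_i+\beta_j)+O(\sigma^2).
\]
Expanding the products in \eqref{tt}, and in its analogue for second derivatives, gives
\[
\E t_{ij}=\tau_i+\tau_j+O(\sigma^2+1/n),\qquad n\,\E\pa_{ij}\pa_{ik}T=\kappa_i+O(\sigma+1/n).
\]
Here the $\kappa_i$ are positive and bounded, and the $\tau_i$ are within $O(\sigma)$ of a common constant. If $H$ is a star, we instead take $\tau_i=h\bar q_i^{\,h-1}$ and $\kappa_i=h(h-1)\bar q_i^{\,h-2}$, where $\bar q_i:=\E d_i/n$. These have the same properties, and both errors become $O(1/n)$. In all cases Lemma \ref{tv}(b) gives $\E|\nabla\mathcal R|^2\lesssim r_n(\sigma)^{-2}$.

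Take $\lambda:=c_1r_n(\sigma)$ and $F:=-\lambda\mathcal R$. If $c_1$ is small, then $F$ is small and $d_{\rm TV}(P,P^F)\le1/4$. Given $G$, define
\[
\beta_i':=\beta_i+\lambda\tau_i+\frac{\lambda\kappa_i}ny_i+\sqrt{\frac{\lambda\kappa_i}n}\,g_i,
\]
where the $g_i$ are independent standard normal variables. If $G\sim P^F$, the terms in $y_i^2$ cancel in the joint density of $(G,\beta')$. The law of $G$ given $\beta'$ is therefore $\P_{-\lambda,\beta'}$.

If $G\sim P$, then $|y|\lesssim n$ on $\mathcal A$. So with probability tending to one, $\|\beta'\|_\infty\le2M$ and $\sigma(\beta'-\beta)\le C\sqrt\lambda\,\sigma\le\sigma$, provided $c_1$ is small. On this event $(-\lambda,\beta')$ belongs to the parameter class. Apply \eqref{risk}, with $\delta=1/4$, to the test $1\{\tilde\theta<-\lambda/2\}$. At some point of the class, $|\tilde\theta-\theta|\ge\lambda/2$ has probability at least $1/4$. \qed

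\section{Proofs of Auxiliary Lemmas}

\subsection{Proof of Lemma \ref{conc}}
Let $Y:=\sum_eu_e\xi_e$ and $g(x):=\E e^{xY}$. We have $|\pa_eY|\lesssim\sum_fK(e,f)|u_f|$. By \eqref{ibp} and finite energy,
\[
|g'(x)|=\Big|\sum_eu_e\E[w_e\pa_ee^{xY}]\Big|\lesssim|x|\,g(x)\sum_{e,f}K(e,f)|u_eu_f|\lesssim|x|\,|u|^2g(x).
\]
Integration gives the first claim. The bound on $\|X\|_\infty$ follows by a union bound. For $\|\xi\|$, apply the first claim to $x^\top\xi x$, with $x$ in a $1/4$-net of the unit sphere of size at most $9^n$. \qed

\subsection{Proof of Lemma \ref{var}}
Both $\P$ and $\omega$ change by bounded factors when boundedly many edges change. So, for $F\ge0$, maximizing $F$ over a fixed bounded set of edges increases $\E\omega^2F$ by at most a constant factor. We use this without further comment.

(a) For $f\notin B$, changing $G_f$ changes the conditional law of $G_B$ by $O(K(B,f))$. Hence
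\[
|\pa_f\E_BY_B|\lesssim\max_{G_B}\big(|\pa_fY_B|+K(B,f)|Y_B|\big).
\]
Centering therefore increases the right side of (a) by at most a constant factor, and we may assume $\E_BY_B=0$.

First let $\omega=1$. Take disjoint $B,B'$ and condition on all other edges. Write $x=G_B$, $x'=G_{B'}$, $Y=Y_B$ and $Y'=Y_{B'}$. Let $\pi$ be the law of $x$ given $x'=0$, and let $\pi'$ be the law of $x'$ given $x=0$. By \eqref{deriv}, the joint law has density $1+O(K(B,B'))$ with respect to $\pi\otimes\pi'$. Now
\[
YY'=[Y-Y(x,0)]\,[Y'-Y'(0,x')]+Y(x,0)\,[Y'-Y'(0,x')]+Y\,Y'(0,x').
\]
Integrate the second term against $\pi'$ and the third against $\pi$. By conditional centering, each integral is $O(K(B,B')\max|Y|\max|Y'|)$. The first term is bounded by discrete derivatives. It follows that
\[
|\E Y_BY_{B'}|\lesssim\sum_{f\in B'}\E(\pa_fY_B)^2+\sum_{f\in B}\E(\pa_fY_{B'})^2+K(B,B')\,\E(Y_B^2+Y_{B'}^2).
\]
This also holds if $B$ and $B'$ meet, since then $K(B,B')\ge1$. Sum over $B,B'$ and use $\sum_{B'}K(B,B')\lesssim k$.

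For a general weight, let $\omega_B$ be $\omega$ evaluated with the edges of $B$ deleted. Then $\E_B[\omega_BY_B]=0$ and $\omega_B+|\nabla\omega_B|\lesssim\omega$. So the case just proved bounds the second moment of $\sum_B\omega_BY_B$ as required. For the remainder, use Cauchy--Schwarz and $\sum_B(\omega-\omega_B)^2\lesssim k\omega^2$.

(b) We induct on the degree, the constant case being trivial. Put $a_0^2:=\E\omega^2F^2$, $a_1^2:=\E\omega^2|\nabla F|^2$ and $Y:=\sum_e\xi_e\pa_eF$. Part (a), and the induction hypothesis for each $\pa_eF$, give $\E\omega^2Y^2\lesssim a_1^2$.

Let $G^e$ be $G$ with $e$ changed. Then $\pa_e(\omega^2F)=\omega(G^e)^2\pa_eF+F\pa_e(\omega^2)$, and $|\nabla(\omega^2)|\lesssim\omega^2$. By \eqref{ibp},
\[
Ca_0a_1\ge\E[\omega^2FY]=\sum_e\E\big[w_e\,\pa_eF\,\pa_e(\omega^2F)\big]\ge ca_1^2-Ca_0a_1 .
\]
Thus $a_1\lesssim a_0$. \qed

\subsection{Proof of Lemma \ref{count}}
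Fix $\phi$ outside $g_0$. The remaining average has the form $n^{-2}f^\top U_{g_0}f'$, where $f_if'_j$ is the product of the other factors. It is at most $\|U_{g_0}\|/n$ times the root mean square of that product. This proves (a). For (b), average over the rest of $\phi$ and apply Cauchy--Schwarz. \qed

\subsection{Proof of Lemma \ref{mom}}
(a) For $l\in\{1,2,3\}$ write $\sum_iu_iX_i^l=\sum_eY_e$, where
\[
Y_e:=n^{-1/2}\xi_e\sum_{i\in e}u_iX_i^{l-1}.
\]
We have $|\nabla X_i|\lesssim1$, and $X_i$ has bounded moments. So Lemma \ref{var}(a) gives $\sum_e(Y_e-\E_eY_e)=O_P(|u|)$. Moreover,
\[
\sqrt n\,\pa_{ij}X_i=1-\theta\sum_{k\ne i}w_{ik}\pa_{ij}\pa_{ik}T+O(1/n),\qquad\pa_{ij}(X_i^2)=2X_i\pa_{ij}X_i+O(1/n).
\]
By \eqref{ibp}, $\sum_e\E_eY_e$ equals $0$, $\sum_iu_iV_i$ and $2\sum_iu_iV_iX_i$ in the three cases, up to an error of order $n^{-1/2}\sum_i|u_i|(1+|X_i|)=O_P(|u|)$.

(b) The sum equals $\sum_e\xi_e\sum_{i\in e}U_i$, where $U_i:=n^{-1}\sum_{j\ne i}\alpha_{ij}g_{ij}$. Let $\alpha_i$ be the $i$th row of $\alpha$. Since $|\pa_fg_e|\lesssim K(e,f)$, we have $|U_i|\lesssim|\alpha_i|/\sqrt n$ and $|\nabla U_i|\lesssim|\alpha_i|/n$. By \eqref{ibp}, the conditional means of the summands total $O(\sqrt n\sum_i|\nabla U_i|)=O(|\alpha|)$. By Lemma \ref{var}(a), the centered sum has second moment $O(|\alpha|^2)$. \qed

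\subsection{Proof of Lemma \ref{macro}}
Let $(\theta_*,\beta_*)$ be the limit of $(\theta,\beta_0)$. Put
\[
I(x):=x\log x+(1-x)\log(1-x),\qquad\Phi(x):=2\theta_*x^h+2\beta_*x-I(x).
\]
The set $\mathcal U$ of maximizers of $\Phi$ is a finite subset of $(0,1)$.

Consider the law proportional to $\exp\{n^2[\beta_*t(K_2,G)+\theta_*t(H,G)]\}$, where $t(\cdot,G)$ is homomorphism density. Since $\theta_*\ge0$, Chatterjee and Diaconis \cite[Theorems 3.2, 4.1 and 4.2]{CD} show the following. For every $\epsilon>0$, the graph is within $\epsilon$ in cut distance of a constant $u\in\mathcal U$, except with probability exponentially small in $n^2$. Our exponent differs from theirs by $o(n^2)$ uniformly in $G$, so the same holds in our model.

A bounded matrix whose normalized cut norm is $o(1)$ has operator norm $o(n)$, as one sees from the trace of its fourth power. Hence $\|G-u\one\one^\top\|=o_P(n)$ for some random $u\in\mathcal U$. In particular $\rho=u+o_P(1)$ and $\eta=o_P(1)$.

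The equation $\Phi'(u)=0$ gives $w=u(1-u)+o_P(1)$. The inequality $\Phi''(u)\le0$ reads
\[
2\theta_*h(h-1)u^{h-2}\,u(1-u)\le1.
\]
The sum $\sum_ak_a(k_a-1)$ counts ordered pairs of adjacent edges of $H$, so it is at most $h(h-1)$. Hence $\chi\le\frac12+o_P(1)$.

Now fix $i$, and condition on the edges not incident to $i$. Suppose that their matrix is within $o(n)$ of the constant matrix $u$ in operator norm. Put $x=d_i/n$. By Lemma \ref{count}(a), the part of the exponent in \eqref{model} that involves edges at $i$ is
\[
n\Big[\theta_*\sum_ax^{k_a}u^{h-k_a}+(2\beta_*+\mu_i)x\Big]+o(n),
\]
uniformly over $i$ and over these edges. There are $e^{-nI(x)+o(n)}$ neighborhoods of size $nx$. So the conditional law of $x$ has weights $\exp\{n[f_u(x)+\mu_ix]+o(n)\}$, where
\[
f_u(x):=\theta_*\sum_ax^{k_a}u^{h-k_a}+2\beta_*x-I(x).
\]
Since $\sum_ak_a=2h$,
\[
f_u(u)-f_u(x)=\Phi(u)-\Phi(x)+\theta_*\sum_a\Big[\frac{k_a}hx^h+\Big(1-\frac{k_a}h\Big)u^h-x^{k_a}u^{h-k_a}\Big].
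\]
Each bracket is nonnegative by the arithmetic--geometric mean inequality. As $h\ge2$, some $k_a<h$, and the corresponding bracket is positive for $x\ne u$. If $\theta_*=0$, then $\Phi$ is strictly concave. In both cases $u$ is the unique maximizer of $f_u$.

If $\|\mu\|_\infty\to0$, the event $|d_i/n-u|>\epsilon$ therefore has conditional probability exponentially small in $n$. A union bound over $i$ and $u$ gives $\|z\|_\infty=o_P(1)$.

Otherwise choose $i$ with $\mu_i=\|\mu\|_\infty\to\mu_*>0$. The function $f_u(x)+\mu_*x$ is smaller at each $x<u$ than at $u$, and has positive derivative at $u$. Its maximizers thus form a compact subset of $(u,1]$. So $z_i$ is bounded below by a positive constant with probability tending to one. \qed

\end{document}
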